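\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Multilevel Toeplitz matrices with real limiting spectrum]{Multilevel Toeplitz matrices with real limiting spectrum are similar to self-adjoint ones}
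\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which banded Toeplitz matrices in $d\geq2$ variables have a real limiting spectrum. Suppose that the origin is interior to the Newton polytope of the symbol. We prove that the eigenvalues of the principal submatrices indexed by large balls accumulate only on the real line if and only if a diagonal similarity makes the matrix self-adjoint. In that case, all principal submatrices have real spectrum. The proof rests on a multidimensional counterpart of the Schmidt--Spitzer theorem, which holds for every such symbol and involves no random perturbation. Consider the set of spectral parameters for which the associated amoeba has no central hole. We show that its outer boundary consists of limit points of eigenvalues, and that at most countably many limit points lie outside this boundary.
\end{abstract}

\maketitle

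\section{Introduction}

A Laurent polynomial
\[
 b(z)=\sum_{k\in\Z^{d}}b_{k}z^{k},\qquad z=(z_{1},\dots,z_{d}),\quad b_k\in\C,
\]
is the symbol of a $d$-level banded Toeplitz matrix, whose principal submatrices are
\[
 T_{\Omega}(b):=(b_{x-y})_{x,y\in\Omega},\qquad\Omega\subset\Z^{d}.
\]
We call $b$ \emph{full} if $0$ is an interior point of its Newton polytope. For $d=1$ this only rules out triangular matrices; symbols which are not full are treated in Corollary~\ref{cor:core}. We are interested in the \emph{limiting set} $\Lambda(b)$. It consists of all $\lambda\in\C$ such that
\[
 \lim_{n\to\infty}\dist\bigl(\lambda,\spec T_{B_{n}\cap\Z^{d}}(b)\bigr)=0
\]
for some closed balls $B_{n}\subset\R^{d}$ with arbitrary centres and radii $R_{n}\to\infty$.

For $d=1$, this set was found by Schmidt and Spitzer \cite{SS}. To state their result in a form which makes sense for all $d$, put $\T_{\xi}:=\{z \mid |z_{j}|=e^{\xi_{j}},\ 1\leq j\leq d\}$ for $\xi\in\R^{d}$, and
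\begin{gather*}
 E_{\lambda}:=\{\xi\in\R^{d}\mid\lambda-b\text{ has a continuous logarithm on }\T_{\xi}\},\\
 \Sigma(b):=\{\lambda\in\C\mid E_{\lambda}=\emptyset\}.
\end{gather*}
The Schmidt--Spitzer theorem says that $\Lambda(b)=\Sigma(b)$ for every full symbol in one variable. For $d\geq2$, Wang, Song and Wang \cite{WSW} proposed $\Sigma(b)$ as the bulk spectrum of large domains of generic shape, on physical and numerical grounds; see also the related conjecture in \cite{XXH}. The one-variable proof depends on a closed formula for $\det T_{\Omega}(\lambda-b)$, and no such formula is available in several variables.

Shapiro and \v{S}tampach \cite{ShSt} asked when the limiting set is real. For $d=1$, they stated that three conditions are equivalent: $\Lambda(b)\subset\R$; the symbol is real on a Jordan curve; all finite sections have real spectrum. They proved that the first condition implies the second, but withdrew in an erratum the proof that the second implies the third. Later work includes a sufficient condition by de Bruijn and Hiltunen \cite{dBH} and a necessary condition for block symbols by Giandinoto \cite{Gi}, both in one variable. There, many symbols with real spectrum are far from self-adjoint, for instance $z^{-1}(1+z)^{3}$. For $d\geq2$, Song, Wang and Wang \cite{SWW} observed numerically, and explained heuristically, that an arbitrarily weak non-self-adjoint perturbation typically makes the spectrum of a large system non-real.

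Our main result solves the reality problem in every dimension $d\geq2$.

\begin{thm}\label{thm:real}
Let $d\geq2$ and let $b$ be full. The following conditions are equivalent:
\begin{enumerate}[{\upshape (i)}]
\item $\Lambda(b)\subset\R$;
\item $b$ is real on some torus $\T_{\xi}$, that is, $b_{-k}=\overline{b_{k}}\,e^{2\xi\cdot k}$ for all $k\in\Z^{d}$;
\item $\spec T_{\Omega}(b)\subset\R$ for every finite $\Omega\subset\Z^{d}$;
\item the eigenvalues of $T_{\Omega}(b)$, where $\Omega$ runs over the subsets of $\{1,\dots,n\}^{d}$ omitting at most $d+1$ points, accumulate only on $\R$ as $n\to\infty$.
\end{enumerate}
\end{thm}

Condition (ii) means that conjugation by $\operatorname{diag}(e^{\xi\cdot x})$ makes the matrix self-adjoint. Thus the equivalence proposed in \cite{ShSt} holds in all higher dimensions, with a round torus in place of the Jordan curve. The torus cannot be replaced by an arbitrary embedded one, and intact cubes do not suffice in (iv); see Example~1.

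The passage from the eigenvalues to the symbol is provided by our second result.

\begin{thm}\label{thm:outer}
Let $d\geq2$, let $b$ be full, and let $\cU$ be the unbounded component of $\C\setminus\Sigma(b)$. Then $\Lambda(b)\cap\cU$ is at most countable and
\[
 \partial\cU\subset\Lambda(b).
\]
Moreover, for every open disc $O$ centred on $\partial\cU$, there are $c>0$ and balls $B_{n}$ of radii $R_{n}\to\infty$ such that $T_{B_{n}\cap\Z^{d}}(b)$ has at least $cR_{n}$ eigenvalues in $O$.
\end{thm}

Hence, apart from countably many outliers, $\Lambda(b)$ and $\Sigma(b)$ have the same outer boundary. We prove this also for other smooth convex shapes. To our knowledge, neither theorem was known even for $d=2$. We do not describe $\Lambda(b)$ inside its outer boundary or the limiting distribution of the eigenvalues, and we make no claim about the case $d=1$.

The idea is to follow the resolvent around a simplex inscribed in the ball. Any subset of its $d+1$ vertices can be removed by moving the ball slightly. If all these balls have few eigenvalues in a domain containing $\infty$, then the Schwarz lemma forces the product of the resolvent entries around the simplex to decay exponentially, at a uniform rate. This step is modelled on Barvinok's interpolation method \cite{Ba}, as used by Gamarnik \cite{Ga} and Regts \cite{Re} to deduce decay of correlations from absence of zeros. On the other hand, we compute the true rate of decay from the support function of $E_{\lambda}$. Helly's theorem then shows that $E_{\lambda}$ contains a ball of fixed radius, so it cannot disappear as $\lambda$ moves.

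Section~\ref{sec:main} contains the proofs of both theorems, except for the lower bound on the resolvent, which occupies Section~\ref{sec:res}. Section~\ref{sec:ex} gives three examples, among them the model of \cite{SWW}. A lemma on lattice points is proved in the Appendix.

\section{Main results}\label{sec:main}

From now on $d\geq2$ and, unless stated otherwise, $b$ is full.

\begin{defn}\label{def:adm}
Let $\rho\in C^{\infty}(\R^{d})$ have a uniformly positive definite Hessian and a negative minimum, and put $K:=\{\rho\leq0\}$. A \emph{$K$-sequence} is a sequence of sets
\[
 \Omega_{n}=\{x\in\Z^{d}\mid\rho_{n}((x-o_{n})/R_{n})\leq0\},
\]
where $o_{n}\in\R^{d}$, $R_{n}\to\infty$ and $\|\rho_{n}-\rho\|_{C^{2}(\R^{d})}\to0$. We fix one of the following two classes and call its members \emph{admissible}:
\begin{enumerate}[(A)]
\item all $K$-sequences;
\item the $K$-sequences with $\rho_{n}=\rho$, where $\rho=Q-1$ and $Q$ is a positive definite quadratic form with integer coefficients.
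\end{enumerate}
We write $\Lambda$ for the set of all limits of eigenvalues of $T_{\Omega_{n}}(b)$ along admissible sequences.
\end{defn}

\begin{rem}
The set $\Lambda(b)$ corresponds to (B) with $Q(x)=|x|^{2}$. We prove Theorem~\ref{thm:outer} for every class in Definition~\ref{def:adm}, with $\Lambda$ in place of $\Lambda(b)$ and admissible sequences in place of balls. By a diagonal argument, $\Lambda$ is closed. Along an admissible sequence, a closed set disjoint from $\Lambda$ eventually contains no eigenvalues.
\end{rem}

The exponents of $b$ generate a sublattice of finite index in $\Z^d$, and $T_{\Omega}(b)$ is a direct sum over its cosets. Identifying this sublattice with $\Z^{d}$ replaces $K$ by a linear image and preserves the type, (A) or (B), of the class. It does not change $\Sigma(b)$, since a continuous logarithm exists exactly when the function has no zeros and its winding numbers vanish. We therefore assume that \emph{the exponents of $b$ generate $\Z^{d}$}.

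\subsection{The central hole}

Write $a=a_{\lambda}:=\lambda-b$, let $X=X_{\lambda}$ be its zero set in $(\C\setminus\{0\})^{d}$, and let
\[
 N_{\lambda}(\xi):=\int\log|a(e^{\xi+\ii\theta})|\,\dd\theta
\]
be its Ronkin function, where $\dd\theta$ is the normalized measure on $(\R/2\pi\Z)^{d}$. The \emph{amoeba} of $a$ is the set of $\xi$ with $X\cap\T_{\xi}\neq\emptyset$. We use the following facts from \cite{FPT,PR}. The components of the complement of the amoeba are convex, and are distinguished by the vector of winding numbers of $a$ on $\T_{\xi}$. The function $N_{\lambda}$ is convex, its gradient on a component is that vector, and $N_{\lambda}(\xi)\geq\log|b_{k}|+k\cdot\xi$ for every vertex $k$ of the Newton polytope. Also, $N_{\lambda}(\xi)$ is continuous in $(\lambda,\xi)$, because the Mahler measure is continuous on polynomials of bounded degree \cite{Bo}.

Consequently, for $\lambda\notin\Sigma(b)$, the set $E=E_{\lambda}$ is one of these components, the \emph{central hole}. On it $N_{\lambda}$ attains its minimum. Since $b$ is full, $E_\lambda$ is bounded, uniformly for bounded $\lambda$. The set $\Sigma(b)$ is compact. On the tori $\T_{\xi}$ with $\xi\in E$ we have Laurent expansions
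\[
 \log a=\sum_{k}\alpha_{k}z^{k},\qquad\frac1a=\sum_{k}G_{k}z^{k},
\]
whose coefficients do not depend on $\xi$ and are holomorphic in $\lambda$; here $\alpha_{0}$ is defined modulo $2\pi\ii$. Let $h(v):=\sup_{\xi\in E}\xi\cdot v$. Cauchy's estimates on a finite $\varepsilon$-dense subset of $E$ give
\begin{equation}\label{eq:cauchy}
 |\alpha_{k}|+|G_{k}|\leq C_{\varepsilon}e^{-h(k)+\varepsilon|k|},\qquad\varepsilon>0.
\end{equation}

\begin{lem}\label{lem:close}
If $\lambda_{j}\to\lambda_{0}$ and each $E_{\lambda_{j}}$ contains a ball of radius $c>0$, then $\lambda_{0}\notin\Sigma(b)$.
\end{lem}

\begin{proof}
The centres have a limit point $\xi$. By Hurwitz's theorem, $a_{\lambda_{0}}$ has no zeros on the tori $\T_{\eta}$ with $|\eta-\xi|<c$. Its winding numbers on $\T_{\xi}$ vanish by continuity.
\end{proof}

Consider the nonzero Laurent polynomials
\[
 \partial_{n}b:=\sum_{k}(n\cdot k)b_{k}z^{k}\quad(0\neq n\in\Z^{d}),\qquad b(\tau z)-b(z)\quad(1\neq\tau\in\T_{0}\text{ of finite order}).
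\]
We call $\lambda$ \emph{generic} if it is not a critical value of $b$ and none of these polynomials vanishes on an irreducible component of $X_{\lambda}$. All but countably many $\lambda$ are generic. For such $\lambda$, the logarithmic Gauss map
\[
 \gamma:X\to\mathbb{P}^{d-1}(\C),\qquad\gamma(z):=[z_{1}\,\partial a/\partial z_1:\dots:z_{d}\,\partial a/\partial z_d],
\]
is holomorphic. Let $\partial^{*}E$ be the set of points near which $\partial E$ is a real-analytic hypersurface whose unit normal is a local diffeomorphism. Let $\cN$ be the open cone of nonzero outer normals at these points.

\begin{lem}\label{lem:curv}
Let $\lambda\notin\Sigma(b)$ be generic.
\begin{enumerate}[{\upshape (a)}]
\item If $\partial E$ is smooth near $\xi$, with outer normal $\nu$ at $\xi$, then $\gamma=[\nu]$ on $X\cap\T_{\xi}$.
\item The set $\partial^{*}E$ is dense in $\partial E$, and $\overline{E}=\{\xi\mid\xi\cdot\nu\leq h(\nu)\text{ for all }\nu\in\cN\}$.
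\end{enumerate}
\end{lem}

\begin{proof}
We work in the coordinates $s=\log z$.

(a) If $\gamma(\zeta)\neq[\nu]$, then $X$ has a tangent vector at $\zeta$ whose real part $u$ satisfies $u\cdot\nu<0$. The real part of a curve in $X$ with this velocity enters $E$, which is impossible.

(b) The sets $\exp E$ and $X$ are semialgebraic, and $X$ meets $\T_{\xi}$ for every $\xi\in\partial E$. By semialgebraic choice and stratification \cite{BCR}, every nonempty open subset of $\partial E$ contains an open real-analytic piece $H$ with an analytic map $\theta:H\to\R^{d}$ such that $e^{\xi+\ii\theta(\xi)}\in X$. We may assume that the kernel $J_{\xi}$ of the differential of the unit normal has constant dimension $j$ on $H$. Suppose that $j\geq1$.

A level set of the normal is a $j$-dimensional manifold, and it is open in a face of $\overline E$. Hence $\xi+tn\in\partial E$ for $n\in J_{\xi}$ and small real $t$. Let $z=e^{\xi+\ii\theta}\in X$ and $\eta\in E$. For $0<\varepsilon<1$, the functions
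\[
 t\mapsto a\bigl(\exp((1-\varepsilon)(\xi+tn)+\varepsilon\eta+\ii\theta)\bigr)
\]
have no zeros in a fixed complex disc about $0$, while their limit as $\varepsilon\to0$ vanishes at $0$. By Hurwitz's theorem,
\begin{equation}\label{eq:line}
 a(e^{tn}z)=0\qquad\text{for all }t\in\C,\ n\in J_{\xi},\ z\in X\cap\T_{\xi}.
\end{equation}
Therefore $M:=\{\xi+\ii\theta(\xi)+\ii n\mid\xi\in H,\ n\in J_{\xi}\}$ is a real submanifold of $\log X$ of dimension $d-1+j$. By (a), $\gamma$ is real on $M$, and the kernel of $\dd\gamma|_{TM}$ has real dimension $2j$. Since $\gamma$ is holomorphic, this kernel contains the complex space $TM\cap\ii TM$. Thus $TM+\ii TM$ has complex dimension $d-1$. It follows that a Laurent polynomial vanishing on an open subset of $M$ vanishes on a component of $X$.

Now \eqref{eq:line} says that the terms $a_{k}z^{k}$ of $a$ add up to zero over each level set of $k\mapsto n\cdot k$. The equalities $n\cdot k=n\cdot k'$ are rational linear conditions on $n$. Hence every point $z\in\exp M$ satisfies $a(e^{tn}z)\equiv0$, and so $\partial_{n}b(z)=0$, for some nonzero \emph{integer} vector $n$. By Baire's theorem, one $\partial_{n}b$ vanishes on an open subset of $M$. This contradicts genericity, so $j=0$ and $H\subset\partial^{*}E$.

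Finally, if $\xi\notin\overline E$, the segments from $\xi$ to the points of $E$ meet $\partial E$ in a nonempty open set. The outer normal $\nu$ at a point of $\partial^{*}E$ in this set satisfies $\xi\cdot\nu>h(\nu)$.
\end{proof}

For $p=(p_{0},\dots,p_{d})\in(\partial K)^{d+1}$ put $\nu_{i}:=p_{i+1}-p_{i}$, with indices modulo $d+1$. Let $\mathcal{P}_{\lambda}$ be the open set of those $p$ for which all $\nu_{i}$ lie in $\cN$.

\begin{lem}\label{lem:helly}
Let $\lambda\notin\Sigma(b)$ be generic and $c>0$. If
\begin{equation}\label{eq:loop}
 \sum_{i}h(\nu_{i})\geq c\sum_{i}|\nu_{i}|
\end{equation}
for almost all $p\in\mathcal{P}_{\lambda}$, then $E_{\lambda}$ contains an open ball of radius $c$.
\end{lem}

\begin{proof}
By continuity, \eqref{eq:loop} holds on all of $\mathcal{P}_{\lambda}$. We recall the known fact that every nondegenerate simplex $x_{0},\dots,x_{d}$ has a positive homothetic copy inscribed in $\partial K$. Indeed, translate $K$ so that $0$ is an interior point, and let $g$ be its Minkowski functional. On a large sphere, the map $u\mapsto(g(x_{i}+u)-g(x_{0}+u))_{i=1}^{d}$ is close to $u\mapsto(\nabla g(u)\cdot(x_{i}-x_{0}))_{i=1}^{d}$. The latter has degree $\pm1$ because $u\cdot\nabla g(u)>0$, so the former has a zero.

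Thus \eqref{eq:loop} holds for all $\nu_{0},\dots,\nu_{d}\in\cN$ which span $\R^{d}$ and have sum zero. As $\cN$ is open, the spanning condition can be dropped. Splitting a vector into parallel parts, we may also take fewer than $d+1$ vectors. By Farkas' lemma, any $d+1$ of the half-spaces
\[
 \{\xi\mid\xi\cdot\nu\leq h(\nu)-c|\nu|\},\qquad\nu\in\cN,
\]
have a common point. Since $E$ is bounded, Lemma~\ref{lem:curv}(b) shows that finitely many of them have a bounded intersection. By Helly's theorem they all have a common point, and by Lemma~\ref{lem:curv}(b) this point is the centre of the required ball.
\end{proof}

\subsection{Symbols with real $\Sigma(b)$}

The following theorem is the point at which several variables differ from one.

\begin{thm}\label{thm:rigid}
If $\Sigma(b)\subset\R$, then $b$ is real on some torus $\T_{\xi}$.
\end{thm}

\begin{proof}
The function $g(\lambda):=e^{\alpha_{0}(\lambda)}$ is holomorphic off $\R$, and $g(\lambda)\sim\lambda$ at infinity. We have $\log|g(\lambda)|=\min N_{\lambda}$, and the right-hand side is continuous and bounded below on $\C$. By Fatou's theorem, the vertical limits $g(t\pm\ii0)$ exist for almost all real $t$. If they agreed almost everywhere, $1/g$ would extend to a nonzero entire function vanishing at infinity. So they exist and differ for uncountably many $t$.

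\emph{Step 1: for each such $t$, the set $X_{t}\cap\T_{\xi}$ has real dimension $d-1$ for some $\xi$.} Choose $\varepsilon_{j}\downarrow0$ and $\xi_{j}^{\pm}\in E_{t\pm\ii\varepsilon_{j}}$ converging to points $\xi^{\pm}$. Both limits minimize $N_{t}$. Suppose that both sets $X_{t}\cap\T_{\xi^{\pm}}$ have dimension at most $d-2$. Then
\[
 Y:=\{\theta\mid a_{t}(e^{\xi^{+}+\ii\theta})\,a_{t}(e^{\xi^{-}+\ii\theta})\neq0\}
\]
is open, connected and of full measure.

The argument of a nowhere vanishing trigonometric polynomial in one variable has oscillation over a period bounded in terms of the degree, as one sees by counting the zeros of its real or imaginary part. So the logarithms of $a_{t\pm\ii\varepsilon_{j}}$ on $\T_{\xi_{j}^{\pm}}$ can be chosen with uniformly bounded imaginary parts. Along a subsequence, they converge on $Y$ to continuous logarithms $\ell^{\pm}(\theta)$ of $a_{t}(e^{\xi^{\pm}+\ii\theta})$, and
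\begin{equation}\label{eq:arg}
 \arg g(t\pm\ii0)\equiv\int\Im\ell^{\pm}\,\dd\theta\pmod{2\pi}.
\end{equation}

Put $u_{\theta}(s):=a_{t}(\exp(\xi^{+}+\ii\theta+s(\xi^{-}-\xi^{+})))$. By convexity of $N_{t}$, the integral $\int\log|u_{\theta}(s)|\,\dd\theta$ is constant in the strip $0<\Re s<1$. Taking its Laplacian, we find that $u_{\theta}$ has no zeros in the strip for almost all $\theta$. By Hurwitz's theorem this holds for all $\theta\in Y$. Hence $\ell^{+}$ extends to a continuous logarithm $\ell(\theta,s)$ of $u_{\theta}(s)$, defined for $\theta\in Y$ and for $s$ in the strip or in $\{0,1\}$.

For $s\in[0,1]$, the function $\Im\ell$ is bounded, because the real and imaginary parts of $u_{\theta}$ are real exponential sums with a bounded number of terms, and so have boundedly many zeros unless they vanish identically. In particular $\ell(\cdot,\frac12)$ is integrable. As $\Re\ell$ is bounded above, the Borel--Carath\'eodory inequality gives $|\ell(\theta,s)|\leq C(1+|\ell(\theta,\frac12)|)$ on compact subsets of the strip. So $\int\ell(\theta,s)\,\dd\theta$ is holomorphic with constant real part, and is therefore constant. By bounded convergence,
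\[
 \int\Im\ell(\theta,0)\,\dd\theta=\int\Im\ell(\theta,1)\,\dd\theta.
\]
Since $Y$ is connected, $\ell(\cdot,1)-\ell^{-}$ is a constant in $2\pi\ii\Z$. Now \eqref{eq:arg} and the continuity of $|g|$ give $g(t+\ii0)=g(t-\ii0)$, a contradiction.

\emph{Step 2: for generic $t$, only finitely many $\xi$ can occur in Step 1.} Let $q$ be an irreducible factor of $t-b$ whose zero set meets $\T_{\xi}$ in dimension $d-1$. For a Laurent polynomial $f$ put $f^{*}(z):=\overline{f(e^{2\xi}/\bar z)}$, so that $f^{*}=\bar f$ on $\T_{\xi}$. An algebraic set of complex dimension at most $d-2$ meets the totally real manifold $\T_{\xi}$ in real dimension at most $d-2$. Hence $q$ and $q^{*}$ are not coprime, so $q^{*}=\kappa z^{-m}q$ for some $\kappa\neq0$ and $m\in\Z^{d}$. In terms of coefficients,
\begin{equation}\label{eq:selfinv}
 |q_{k}|e^{2\xi\cdot k}=|\kappa|\,|q_{m-k}|.
\end{equation}
The Newton polytope of $q$ has dimension $d$; otherwise $\{q=0\}$ would be invariant under some group $z\mapsto e^{sn}z$, $0\neq n\in\Z^d$, and $\partial_{n}b$ would vanish on it. Since $d\geq2$, its edges are proper faces. So the part of $q$ supported on an edge divides the part of $t-b$ supported on some proper face. The latter does not depend on $t$, because $b$ is full. Up to monomial and constant factors, the edge polynomials of $q$ thus belong to a finite set independent of $t$. If $[k,k']$ is an edge, then by \eqref{eq:selfinv} so is $[m-k,m-k']$, and
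\[
 e^{2\xi\cdot(k-k')}=\left|\frac{q_{k'}}{q_{k}}\right|\left|\frac{q_{m-k}}{q_{m-k'}}\right|.
\]
Both $k-k'$ and the right-hand side range over finite sets, and the edges span $\R^{d}$. This proves the claim.

Consequently, one $\xi$ serves infinitely many real $t$. For each of them, $q$ divides both $t-b$ and $(t-b)^{*}=t-b^{*}$, hence also $b-b^{*}$. Different $t$ give coprime factors $q$. Therefore $b=b^{*}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:outer}}

Let $G_{\Omega}(x,y)$ denote the entries of the resolvent $T_{\Omega}(a)^{-1}$. We first bound them from above, using the standard tools of limit operators and Wiener--Hopf factorization; see \cite{RRS} for background.

\begin{prop}\label{prop:stab}
There is an at most countable set $\cZ\subset\cU$ with the following property. If $\lambda\in\cU\setminus\cZ$, then $\lambda\notin\Lambda$, and for every $K$-sequence, every $\varepsilon>0$ and all large $n$,
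\begin{equation}\label{eq:upper}
 |G_{\Omega_{n}}(x,y)|\leq C_{\varepsilon}e^{-h(x-y)+\varepsilon|x-y|},\qquad x,y\in\Omega_{n}.
\end{equation}
\end{prop}

\begin{proof}
For $P\subset\Z^{d}$ write $a_{P}:=\exp\sum_{k\in P}\alpha_{k}z^{k}$. Let $\Gamma$ be a subgroup of $\Z^{d}$ and $F\subset\Gamma$ a finite set. Then $\det T_{F}(a_{\Gamma})$ is holomorphic in $\cU$ and asymptotic to $\lambda^{|F|}$ at infinity. Let $\cZ$ be the set of zeros of these countably many functions.

Fix $\lambda\in\cU\setminus\cZ$ and $\xi\in E_{\lambda}$. We claim that the matrices $T_{\Omega_{n}}(a(e^{\xi}\,\cdot))$ have uniformly bounded inverses on $\ell^{\infty}$ for large $n$. They are diagonally similar to $T_{\Omega_{n}}(a)$, so the claim gives $\lambda\notin\Lambda$ and $|G_{\Omega_{n}}(x,y)|\leq C_{\xi}e^{-\xi\cdot(x-y)}$. Then \eqref{eq:upper} follows as \eqref{eq:cauchy} did.

We may take $\xi=0$. If the claim fails, then along a subsequence there are $f_{n}$ with $\|f_{n}\|_{\infty}=1$ and $\|T_{\Omega_{n}}(a)f_{n}\|_{\infty}\to0$. Translate so that $0\in\Omega_n$ and $|f_{n}(0)|=1$. Along a further subsequence, $\Omega_{n}\to W$ and $f_{n}\to f$ pointwise, where $0\neq f\in\ell^{\infty}(W)$ and $T_{W}(a)f=0$.

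Let us describe $W$. We may assume that the bounded sequence $-o_{n}/R_{n}$ converges. By Taylor's formula, for fixed $x$,
\[
 R_{n}^{2}\,\rho_{n}((x-o_{n})/R_{n})=l_{n}(x)+H(x)+o(1),
\]
where $l_{n}$ is affine and $H$ is a positive definite quadratic form. We may also assume that $l_{n}(x)\to l(x)$ and $l_{n}(x)-l_{n}(0)\to l'(x)$ in $[-\infty,\infty]$ for all $x\in\Z^{d}$. Then $\Gamma:=\{|l'|<\infty\}$ is a group, $P:=\{l'=-\infty\}$ is closed under addition, and $\Z^{d}$ is the disjoint union of $-P$, $\Gamma$ and $P$. Further, $W+P\subset W$ and $W=W_{0}\cup F$. Here $W_{0}:=\{l=-\infty\}$ is a union of cosets of $\Gamma$, while $F$ lies in $\{|l|<\infty\}$, which is empty or a single coset. On that coset $l$ is affine, and $l+H\leq0$ on $F$. So $F$ is finite.

All factors in $a=a_{-P}\,a_{\Gamma}\,a_{P}$ are invertible in the Wiener algebra. Convolution with $a_{P}^{\pm1}$ preserves the functions supported in $W$, and convolution with $a_{-P}^{\pm1}$ preserves those supported off $W$. Hence
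\begin{equation}\label{eq:WH}
 T_{W}(a)=T_{W}(a_{-P})\bigl(T_{W_{0}}(a_{\Gamma})\oplus T_{F}(a_{\Gamma})\bigr)T_{W}(a_{P}),
\end{equation}
and the two outer factors are invertible. The operator $T_{W_{0}}(a_{\Gamma})$ has the inverse $T_{W_{0}}(a_{\Gamma}^{-1})$, and $T_{F}(a_{\Gamma})$ is invertible because $\lambda\notin\cZ$. This contradicts $T_{W}(a)f=0$.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:outer}. The next proposition says that \eqref{eq:cauchy} and \eqref{eq:upper} are sharp around inscribed simplices. It is proved in Section~\ref{sec:res}.

\begin{prop}\label{prop:lower}
Let $\lambda\in\cU$ be generic. For almost all $p\in\mathcal{P}_{\lambda}$, the following holds as the integer $L$ tends to infinity.
\begin{enumerate}[{\upshape (a)}]
\item There are lattice points $x_{i}=Lp_{i}+o(L)$ such that
\[
 \prod_{i}|G_{x_{i+1}-x_{i}}|\geq\exp\Bigl(-L\sum_{i}h(\nu_{i})-o(L)\Bigr).
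\]
\item If $\lambda\notin\cZ$, there are sets $\Omega=\Omega_{L}$ and points $x_{i}=Lp_{i}+o(L)$ in $\Omega$ such that $\prod_{i}|G_{\Omega}(x_{i+1},x_{i})|$ obeys the same bound and, for every $I\subset\{0,\dots,d\}$, the sets $\Omega^{I}:=\Omega\setminus\{x_{i}\mid i\in I\}$ form an admissible sequence with $R_{L}\sim L$.
\end{enumerate}
\end{prop}

To compare such products with determinants we need an elementary lemma; compare the study of cycles and principal minors in \cite{LS}.

\begin{lem}\label{lem:cycle}
If all principal minors of a square matrix $B$ have modulus at most $2$, then all cycle products $B_{i_{1}i_{2}}B_{i_{2}i_{3}}\cdots B_{i_{r}i_{1}}$ with distinct indices are bounded by a constant depending only on the size of $B$.
\end{lem}

\begin{proof}
Let $\mu$ be the largest geometric mean of the moduli of the entries along a cycle. Suppose that $\mu\to\infty$ for a sequence of such matrices. Let $t_{i}\geq1$ be the largest product of the numbers $|B_{jk}|/\mu$ along a path starting at $i$, the empty path included. Then the entries $B_{ij}t_{j}/(\mu t_{i})$ have modulus at most $1$. A limit point of these matrices has a nonzero cycle product, and all its principal minors vanish. But a shortest cycle with nonzero product has no nonzero chords, so the corresponding principal minor is plus or minus that product. This is a contradiction.
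\end{proof}

Given distinct points $x_{0},\dots,x_{d}$ of a finite set $\Omega$, consider the following rational functions of $\lambda$:
\[
 B_{ij}:=\frac{G_{\Omega}(x_{i},x_{j})}{G_{\Omega}(x_{j},x_{j})},\qquad M_{I}:=\det(B_{ij})_{i,j\in I},\qquad\Pi:=\prod_{i}B_{i+1,i}.
\]
With $D(\Omega):=\det T_{\Omega}(a)$, Jacobi's identity for the minors of an inverse matrix gives
\begin{equation}\label{eq:jacobi}
 M_{I}=D(\Omega^{I})\,D(\Omega)^{|I|-1}\Big/\prod_{i\in I}D(\Omega^{\{i\}}).
\end{equation}
By Cramer's rule, $\Pi\prod_{i}D(\Omega^{\{i\}})$ is a polynomial. Put $\Delta:=\max\{|k| \mid b_{k}\neq0\}$. The Neumann series shows that $B_{ij}$ vanishes at $\lambda=\infty$ to order at least $|x_{i}-x_{j}|/\Delta$. So, at $\infty$,
\begin{equation}\label{eq:order}
 \operatorname{ord}(M_{I}-1)\geq\min_{i\neq j}\frac{|x_{i}-x_{j}|}{\Delta},\qquad\operatorname{ord}\Pi\geq\sum_{i}\frac{|x_{i+1}-x_{i}|}{\Delta}.
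\end{equation}

\begin{proof}[End of the proof of Theorem~\ref{thm:outer}]
Since $\Lambda$ is closed, it suffices to prove the last assertion. Let $O$ be centred at $\lambda_{0}\in\partial\cU\subset\Sigma(b)$. Suppose that every admissible sequence has $o(R_{n})$ eigenvalues in $O$.

By Proposition~\ref{prop:stab}, the open set $\cU\setminus\Lambda$ is connected and meets $O$. Choose a Jordan domain $V$ on the Riemann sphere which contains $\infty$ and $\lambda_{0}$ and has closure in $O\cup(\cU\setminus\Lambda)\cup\{\infty\}$. Let $w$ map $V$ conformally onto the unit disc, with $w(\infty)=0$, and use $w$ as the coordinate on $V$. Fix
\[
 |w(\lambda_{0})|<r_{0}<r_{1}<r_{2}<r_{3}<r_{4}<1,\qquad c:=\Delta^{-1}\log(r_{1}/r_{0}).
\]
Let $\lambda_{*}\in V\cap\cU\setminus\cZ$ be generic, with $|w(\lambda_{*})|<r_{0}$. Such points accumulate at $\lambda_{0}$. We shall prove \eqref{eq:loop} for almost all $p\in\mathcal{P}_{\lambda_{*}}$. Lemmas~\ref{lem:helly} and~\ref{lem:close} then give the contradiction $\lambda_{0}\notin\Sigma(b)$.

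We may assume that the $p_{i}$ are distinct. Take $\Omega$ and $x_{i}$ from Proposition~\ref{prop:lower}(b), applied at $\lambda_*$. Let $w_{1},\dots,w_{N}$ be the eigenvalues in $V$ of all the matrices $T_{\Omega^{I}}(b)$, with multiplicities, and put $\Theta(w):=\prod_{j}(w-w_{j})$. By our assumption, $N=o(L)$. Also $|\Theta|\leq2^{N}$, and the $w_{j}$ stay away from $0$ because the spectra are uniformly bounded.

Some circle $|w|=r$ with $r_{3}\leq r\leq r_{4}$ has distance at least $(r_{4}-r_{3})/(2N+2)$ from all $w_{j}$. By \eqref{eq:jacobi}, the logarithmic derivative of $M_{I}$ with respect to $\lambda$ is a sum of $O(L^{d})$ terms $\pm(\lambda-\mu)^{-1}$, where $\mu$ is an eigenvalue. Hence $M_{I}'/M_{I}=O(L^{d+1})$ on this circle, the prime denoting $\dd/\dd w$. The function $\Theta M_{I}'/M_{I}$ is holomorphic in the unit disc. By \eqref{eq:order}, it vanishes at $0$ to order at least a positive multiple of $L$. The Schwarz lemma gives, for some $c'>0$,
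\[
 |\Theta M_{I}'/M_{I}|\leq e^{-c'L}\qquad\text{for }|w|\leq r_{2}\text{ and large }L.
\]
We have $|w-w_{j}|\geq\bigl||w|-|w_{j}|\bigr|$ and $|w-w_{j}|\geq|w_{j}\sin(\arg w-\arg w_{j})|$. Average the logarithms of these bounds over $|w|\in[r_{1},r_{2}]$ and over $\arg w$, respectively. This yields a circle $|w|=r'\in[r_{1},r_{2}]$ and a radius of it on both of which $|\Theta|\geq e^{-O(N)}$. Integrating $M_{I}'/M_{I}$ along them from $M_{I}(0)=1$, we find that $M_{I}\to1$ uniformly on that circle, for every $I$.

By Lemma~\ref{lem:cycle}, $\Pi$ is bounded on the same circle. The function $\Theta\Pi$ is holomorphic in the unit disc, so \eqref{eq:order} and the Schwarz lemma give
\[
 |\Theta\Pi|\leq C\,2^{N}\exp\Bigl(-c\sum_{i}|x_{i+1}-x_{i}|\Bigr)\qquad\text{for }|w|\leq r_{0}.
\]
As $\lambda_{*}\notin\Lambda$, we have $|\Theta|\geq e^{-O(N)}$ at $\lambda_{*}$. At that point the entries $G_{\Omega}(x_{i},x_{i})$ are bounded, by \eqref{eq:upper}. Therefore
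\[
 \prod_{i}|G_{\Omega}(x_{i+1},x_{i})|\leq\exp\Bigl(-cL\sum_{i}|\nu_{i}|+o(L)\Bigr)\qquad\text{at }\lambda_{*}.
\]
Comparison with Proposition~\ref{prop:lower}(b) gives \eqref{eq:loop}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:real}}

Under (ii), every $T_{\Omega}(b)$ is similar to the self-adjoint matrix $T_{\Omega}(b(e^{\xi}\,\cdot))$. This gives (iii), which implies (i) and (iv). By Theorem~\ref{thm:rigid}, it remains to show that each of (i) and (iv) implies $\Sigma(b)\subset\R$.

Under (i), Theorem~\ref{thm:outer} gives $\partial\cU\subset\R$. The open upper and lower half-planes meet $\cU$ and miss its boundary. So both lie in $\cU$, and $\Sigma(b)\subset\R$.

Assume (iv), and centre the cubes of odd side at $0$. After the change of lattice made at the beginning of this section, they become $\Omega_{n}=\Z^{d}\cap nK_{0}$, where $K_{0}$ is a parallelepiped centred at $0$. Suppose that $\Sigma(b)$ meets, say, the upper half-plane. Let $\lambda_{0}\in\Sigma(b)$ have the largest imaginary part, so that the ray $\lambda_{0}+\ii(0,\infty)$ lies in $\cU$. Let $V$ be the complement on the Riemann sphere of the rectangle
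\[
 |\Re\lambda|\leq\sum_{k}|b_{k}|,\qquad|\Im\lambda|\leq\tfrac12\Im\lambda_{0}.
\]
Define $w$ as before, choose $r_{0}<r_{1}<r_{2}<1$ so that $|w|<r_{0}$ on the ray, and put $c:=\Delta^{-1}\log(r_{1}/r_{0})$. Take a generic $\lambda_{*}$ on the ray and points $x_{i}$ as in Proposition~\ref{prop:lower}(a), with $K$ the unit ball and the $p_{i}$ distinct.

Let $M_{I}^{(n)}$ and $\Pi^{(n)}$ correspond to $\Omega_{n}$ and these points. We consider $n\geq C_{0}L$, where the integer $C_{0}$ is so large that all $x_{i}$ lie in $\frac n2K_{0}$. For large $L$, condition (iv) and \eqref{eq:jacobi} show that $M_{I}^{(n)}$ has no zeros or poles in $V$, and that the branch of $\log M_{I}^{(n)}$ vanishing at $w=0$ is $O(n^{d})$ for $|w|\leq r_{2}$. For some $c'>0$, this logarithm vanishes at $0$ to order at least $c'L$. The difference $\log M_{I}^{(n+1)}-\log M_{I}^{(n)}$ vanishes to order at least $c'n$, because that many terms of the Neumann series for $\Omega_{n}$ and $\Omega_{n+1}$ agree. Apply the Schwarz lemma to $\log M_{I}^{(C_{0}L)}$ and to these differences, and sum. We obtain
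\[
 \sup_{n\geq C_{0}L}\ \sup_{|w|\leq r_{1}}|\log M_{I}^{(n)}|\to0\qquad(L\to\infty).
\]
By Lemma~\ref{lem:cycle}, the functions $\Pi^{(n)}$ are uniformly bounded for $|w|\leq r_{1}$. By \eqref{eq:order}, they are $O(\exp(-c\sum_{i}|x_{i+1}-x_{i}|))$ for $|w|\leq r_{0}$.

Now fix $L$ and let $n\to\infty$. For large $|\lambda|$, the Neumann series gives $G_{0}^{d+1}\Pi^{(n)}\to\prod_{i}G_{x_{i+1}-x_{i}}$. By Vitali's theorem and analytic continuation, this remains true along the ray. Hence, at $\lambda_{*}$,
\[
 \prod_{i}|G_{x_{i+1}-x_{i}}|\leq C\exp\Bigl(-c\sum_{i}|x_{i+1}-x_{i}|\Bigr).
\]
Proposition~\ref{prop:lower}(a) gives \eqref{eq:loop}. Letting $\lambda_{*}\to\lambda_{0}$ and using Lemmas~\ref{lem:helly} and~\ref{lem:close}, we reach the contradiction $\lambda_{0}\notin\Sigma(b)$. \qed

\begin{rem}\label{rem:many}
If (ii) fails, then $\partial\cU$ contains a non-real point. So there are $c>0$ and balls of arbitrarily large radius $R$ for which at least $cR$ eigenvalues satisfy $|\Im\lambda|\geq c$.
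\end{rem}

We end this section with arbitrary Laurent polynomials $b$. Take the convex hull of $0$ and the exponents of $b$, and its smallest face containing $0$. Let $b^{\circ}$ be the part of $b$ supported on this face, and let $r$ be the dimension of the face. If $r=0$, the only eigenvalue of $T_{\Omega}(b)$ is $b_{0}$. If $r=1$, the eigenvalues are those of a direct sum of principal submatrices of a one-variable Toeplitz matrix. Both facts follow from the first step of the next proof.

\begin{cor}\label{cor:core}
Let $b$ be any Laurent polynomial with $r\geq2$. Then $\Lambda(b)\subset\R$ if and only if $b^{\circ}$ is real on some torus $\T_{\xi}$. In that case all finite principal submatrices have real spectrum.
\end{cor}

\begin{proof}
If exponents of $b$ add up to zero, they all lie on the above face. Expanding the determinant over permutations and their cycles, we see that $T_{\Omega}(b)$ and $T_{\Omega}(b^{\circ})$ have the same characteristic polynomial. This gives sufficiency and the last assertion. Conversely, $b^{\circ}$ is a full symbol on the lattice $\Gamma\cong\Z^{r}$ generated by its exponents, and $T_{\Omega\cap\Gamma}(b^{\circ})$ is a direct summand of $T_{\Omega}(b^{\circ})$. Balls centred in the span of $\Gamma$ cut out all sequences of class (B) for the restriction of $|x|^{2}$ to $\Gamma$. Apply Theorems~\ref{thm:outer} and~\ref{thm:rigid} on $\Gamma$.
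\end{proof}

\section{The resolvent around an inscribed simplex}\label{sec:res}

In this section we prove Proposition~\ref{prop:lower}. Fix a generic $\lambda\in\cU$. Call $\nu\in\cN$ \emph{good} if $[\nu]$ is a regular value of $\gamma$ and no two distinct points of the finite set $\gamma^{-1}([\nu])$ have a quotient of finite order. By genericity, $X\cap\tau X$ has dimension at most $d-2$ for every $\tau\neq1$ of finite order. So the directions excluded here lie in countably many proper algebraic subsets, and almost all $\nu\in\cN$ are good.

Let $\nu$ be good, and let $\xi\in\partial^{*}E$ be the point with normal $\nu$. In the next three lemmas we replace $b(z)$ by $b(e^{\xi}z)$, so that $\xi=0$. Then $h\geq0$, and $h$ vanishes only on the ray $[0,\infty)\nu$. By Lemma~\ref{lem:curv}(a), the nonempty set $Z:=X\cap\T_{0}$ lies in $\gamma^{-1}([\nu])$.

The first lemma is the smooth point formula of Pemantle and Wilson \cite{PW}. We include a proof because we need a varying numerator.

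\begin{lem}\label{lem:saddle}
There are constants $C_{\zeta}\neq0$, $\zeta\in Z$, with the following property. Let Laurent polynomials $A_{L}$ converge to $A$ uniformly in a complex neighbourhood of $\T_{0}$, and let $v=L\nu+O(L^{1/3})$ be lattice points. Then the coefficient of $z^{v}$ in $A_{L}\sum_{k}G_{k}z^{k}$ equals
\[
 L^{-(d-1)/2}\Bigl(\sum_{\zeta\in Z}C_{\zeta}A(\zeta)\zeta^{-v}+o(1)\Bigr).
\]
\end{lem}

\begin{proof}
Choose $\eta\in\R^{d}$ such that $\eta\cdot\nu=1$ and $-t\eta\in E$ for small $t>0$. Write the coefficient as the integral of $z^{-v}A_{L}/a$ over $\T_{-t\eta}$, insert a smooth partition of unity in the angles, and let $t\downarrow0$. The part away from $Z$ is $O(L^{-N})$ for every $N$, by integration by parts.

Near $\zeta\in Z$ put $z=\zeta\exp(\ii\theta+\sigma\eta)$, where $\theta\in\nu^{\perp}$ and $\Re\sigma=-t$. Locally $a=u(\theta,\sigma)(f(\theta)-\sigma)$, with $u$ and $f$ analytic and $u\neq0$. Since $\gamma(\zeta)=[\nu]$ is a regular value, we have $f(0)=0$, $f'(0)=0$ and $\det f''(0)\neq0$. Since $a\neq0$ for real $\theta$ and small $\Re\sigma<0$, we have $\Re f(\theta)\geq0$. Also
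\[
 z^{-v}=\zeta^{-v}e^{-\ii(v-L\nu)\cdot\theta}e^{-\omega\sigma},\qquad\omega:=v\cdot\eta\sim L.
\]
Take the cut-off in the form $\chi(\theta)\tilde\chi(\Im\sigma)$, with both factors equal to $1$ near $0$ and the support of $\chi$ sufficiently small. Where $\tilde\chi=1$, push the $\sigma$-contour to the right, past the pole $\sigma=f(\theta)$. In the limit $t\downarrow0$ the new contour is a fixed smooth curve in $\Re\sigma\geq0$ which stays away from the poles, and it again contributes $O(L^{-N})$. The residue contributes a fixed nonzero multiple of
\[
 \zeta^{-v}\int_{\nu^{\perp}}\beta_{L}(\theta)e^{-\omega f(\theta)}\,\dd\theta,\qquad\beta_{L}(\theta):=\chi(\theta)e^{-\ii(v-L\nu)\cdot\theta}\,\frac{A_{L}}{u}\Big|_{\sigma=f(\theta)}.
\]
We use stationary phase with a complex phase \cite[Thm.~7.7.5]{Ho}. It gives for the integral the value
\[
 C\omega^{-(d-1)/2}\sum_{j<N}\omega^{-j}(\mathcal{L}_{j}\beta_{L})(0)+O\bigl(\omega^{-N}\|\beta_{L}\|_{C^{2N}}\bigr),
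\]
where $C\neq0$, $\mathcal{L}_{0}$ is the identity, and $\mathcal{L}_{j}$ is a differential operator of order $2j$. As $\|\beta_{L}\|_{C^{2j}}=O(L^{2j/3})$, the lemma follows on taking $N$ large.
\end{proof}

We next show that, between two boundary points, the presence of the boundary changes only the numerator.

\begin{lem}\label{lem:green}
Let $\nu=p'-p$, where $p,p'\in\partial K$ and neither $\nabla\rho(p)$ nor $\nabla\rho(p')$ is orthogonal to a nonzero integer vector. There is a function $A$ without zeros on $\T_{0}$, depending only on $a$, $K$, $p$ and $p'$, with the following property. Let $\lambda\notin\cZ$, and let $\Omega=\Omega_{L}$ be a $K$-sequence with $R_{L}\sim L$ and $o_{L}=o(L)$. Let $y=Lp+O(L^{1/3})$ and $x=Lp'+O(L^{1/3})$ be lattice points at which $\rho_{L}((\,\cdot-o_{L})/R_{L})$ vanishes. Then
\[
 G_{\Omega}(x,y)=L^{-(d-1)/2}\Bigl(\sum_{\zeta\in Z}C_{\zeta}A(\zeta)\zeta^{y-x}+o(1)\Bigr).
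\]
\end{lem}

\begin{proof}
Extend $\varphi:=G_{\Omega}(\cdot,y)$ and $\psi:=G_{\Omega}(x,\cdot)$ by zero to $\Z^{d}$, and put
\[
 f(u):=\sum_{u'}a_{u-u'}\varphi(u'),\qquad g(u'):=\sum_{u}\psi(u)a_{u-u'},
\]
where $a_k$ are the coefficients of $a$. On $\Omega$ we have $f=\delta_{y}$ and $g=\delta_{x}$. Both functions are supported within distance $\Delta$ of $\Omega$. Write
\[
 \langle g,f\rangle:=\sum_{u',u}g(u')G_{u'-u}f(u).
\]
Since $(G_{k})$ is a convolution inverse of $(a_{k})$, we have $\langle g,e\rangle=\sum\psi e$ and $\langle e,f\rangle=\sum e\varphi$ for every finitely supported $e$.

Fix a small $\delta>0$. Split $f=f_{0}+f_{1}$, where $f_{1}$ is the restriction of $f$ to the ball of radius $\delta L$ about $x$. Split $g=g_{0}+g_{1}$, where $g_{1}$ is the restriction of $g$ to the ball of radius $\delta L$ about $y$. Then $\langle g,f_{0}\rangle=\psi(y)$ and $\langle g_{1},f\rangle=0$, whence
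\begin{equation}\label{eq:split}
 G_{\Omega}(x,y)=\langle g_{0},f_{0}\rangle-\langle g_{1},f_{1}\rangle.
\end{equation}
By \eqref{eq:upper} and $h\geq0$, the functions $f$ and $g$ are $O(e^{\varepsilon L})$ for every $\varepsilon>0$. In the last term of \eqref{eq:split} we have $u'-u=-L\nu+O(\delta L)$, and $h(-\nu)>0$. So, by \eqref{eq:cauchy}, this term is exponentially small if $\delta$ is small. The first term is the coefficient of $z^{x-y}$ in $A_{L}\sum_{k}G_{k}z^{k}$, where
\[
 A_{L}(z):=\Bigl(\sum_{k}f_{0}(y+k)z^{k}\Bigr)\Bigl(\sum_{k}g_{0}(x-k)z^{k}\Bigr).
\]

We claim that there is $c>0$ such that $h(k)\geq c|k|$ whenever $L$ is large and $f_{0}(y+k)\neq0$. Otherwise, along a subsequence, there are such $k\neq0$ with $k/|k|\to\nu/|\nu|$ and $k/L\to t\nu$ for some $t\geq0$. The point $y+k$ lies outside $\Omega$ and within distance $\Delta$ of it. If $t>0$, then $p+t\nu\in\partial K$. This forces $t=1$, contrary to $|y+k-x|>\delta L$. If $t=0$, then $\nabla\rho(p)\cdot\nu<0$ implies $y+k\in\Omega$ for large $L$, again a contradiction. The claim follows. Together with \eqref{eq:upper}, it gives $|f_{0}(y+k)|\leq Ce^{-c|k|/2}$, uniformly in $L$.

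Put $P:=\{k\in\Z^{d}\mid\nabla\rho(p)\cdot k<0\}$. By the assumption on $\nabla\rho(p)$, the sets $\Omega-y$ converge pointwise to $W:=P\cup\{0\}$. Fix $\eta\in E$. By \eqref{eq:upper}, the functions $e^{\eta\cdot k}\varphi(y+k)$ are uniformly bounded. Each pointwise limit $\tilde\varphi$ of $\varphi(y+\cdot)$ solves $T_{W}(a)\tilde\varphi=\delta_{0}$. By \eqref{eq:WH} with $\Gamma=\{0\}$, this equation has a unique solution with $e^{\eta\cdot k}\tilde\varphi(k)$ bounded, namely the coefficient sequence of $e^{-\alpha_{0}}/a_{P}$. Hence $f_{0}(y+k)$ tends to the $k$-th coefficient of
\[
 a\,e^{-\alpha_{0}}/a_{P}=a_{-P}=\exp\sum_{\nabla\rho(p)\cdot k>0}\alpha_{k}z^{k}.
\]
The closed half-space $\nabla\rho(p)\cdot k\geq0$ does not contain $\nu$. So, by \eqref{eq:cauchy}, the last series converges absolutely in a neighbourhood of $\T_{0}$. Thus the first factor of $A_{L}$ converges uniformly near $\T_{0}$ to a function without zeros.

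The identity $G_{\Omega}(x,u)=G_{-\Omega}(-u,-x)$ gives the same conclusion for the second factor, with $(K,p,p')$ replaced by $(-K,-p',-p)$. It remains to apply Lemma~\ref{lem:saddle}.
\end{proof}

The contributions of different points of $Z$ could cancel. The condition on quotients of finite order makes this rare.

\begin{lem}\label{lem:cancel}
Let $S(v):=\sum_{\zeta\in Z}s_{\zeta}\zeta^{-v}$ with all $s_{\zeta}\neq0$, and let $\varepsilon>0$. There is $\delta>0$ such that, in every sufficiently large lattice cube, the proportion of points with $|S(v)|\leq\delta$ is at most $\varepsilon$.
\end{lem}

\begin{proof}
Let $\mathbb{G}$ be the closure of the group $\{(\zeta^{-v})_{\zeta\in Z}\mid v\in\Z^{d}\}$. It is a compact abelian Lie group. Its coordinate characters $t_{\zeta}$ remain distinct on the identity component, since otherwise some quotient $\zeta/\zeta'$ would have finite order. By linear independence of characters, $\sum s_{\zeta}t_{\zeta}$ is a nonzero real-analytic function on each component of $\mathbb{G}$. So the set where its modulus is at most $\delta$ has Haar measure tending to $0$ with $\delta$. By Weyl's criterion, the images of large cubes equidistribute in $\mathbb{G}$, uniformly in their position.
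\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
For almost all $p\in\mathcal{P}_{\lambda}$, the points $p_{i}$ are affinely independent, all $\nu_{i}$ are good, and no $\nabla\rho(p_{i})$ is orthogonal to a nonzero integer vector. This is because the direction of $\nu_{i}$ and the unit normal at $p_{i}$ are submersions from $\mathcal{P}_\lambda$ to the unit sphere. Let $\xi_{i}\in\partial^{*}E$ have normal $\nu_{i}$, so that $\xi_{i}\cdot\nu_{i}=h(\nu_{i})$.

Choose $x_{0},\dots,x_{d}$ independently and uniformly in lattice cubes with $\lfloor L^{1/3}\rfloor$ points on a side, at bounded distance from $Lp_{0},\dots,Lp_{d}$. Put $v_{i}:=x_{i+1}-x_{i}$. Let $S_{i}$ be the exponential sum attached to $\nu_{i}$ by Lemma~\ref{lem:saddle} with $A=1$ in case (a), and by Lemma~\ref{lem:green} in case (b). Given $x_{i}$, the vector $v_{i}$ is uniform in a cube. By Lemma~\ref{lem:cancel}, there is $\delta>0$ such that, for large $L$, with probability at least $\frac12$ we have $|S_{i}(v_{i})|>\delta$ for all $i$. Undoing the normalization $\xi_{i}=0$ multiplies the resolvent entry by $e^{-\xi_{i}\cdot v_{i}}=e^{-Lh(\nu_{i})+o(L)}$. This proves (a). It also proves (b), once we find $\Omega$ as in Lemma~\ref{lem:green} which has all $x_{i}$ on its boundary and allows them to be removed independently.

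For class (A), take $o_{L}=0$, $R_{L}=L$ and $\rho_{L}:=\rho-\sum_{i}\rho(x_{i}/L)\chi_{i}$. Here the $\chi_{i}$ are fixed smooth cut-offs with disjoint supports, and $\chi_i=1$ near $p_{i}$. To remove $x_{i}$, add to $\rho_{L}$ a bump which is positive at $x_{i}/L$, is supported within distance $1/(2L)$ of it, and has $C^{2}$-norm $1/L$.

For class (B), take the ellipsoid $\{Q\leq l\}$, where $l$ is the affine function that agrees with $Q$ at $x_{0},\dots,x_{d}$. It equals $o_{L}+R_{L}K$ with $o_{L}=o(L)$ and $R_{L}\sim L$. By Lemma~\ref{lem:lattice} in the Appendix, we may require in addition that its boundary contains no other lattice point. To remove the points $x_{i}$ with $i\in I$, lower the values $l(x_{i})$, $i\in I$, by a sufficiently small amount.
\end{proof}

\section{Examples}\label{sec:ex}

In the examples $d=2$, and the variables are denoted by $z$ and $w$.

\subsection{Example 1 (a Kronecker sum)}

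Let
\[
 b(z,w)=z^{-1}(1+z)^{3}+w+w^{-1}.
\]
All finite sections for the symbol $z^{-1}(1+z)^{3}$ have real spectrum, and this symbol is real on a Jordan curve around $0$; see \cite[Sec.~4.3 and Errata]{ShSt}. For a rectangle $\Omega$ with sides parallel to the axes, $T_{\Omega}(b)$ is a Kronecker sum, so its spectrum is real. The symbol $b$ is real on an embedded torus, the product of that curve and the unit circle. The constant terms of the powers of $b$ are the moments of a probability measure on $\R$, namely the convolution of the two one-variable limiting measures.

Nevertheless, (ii) fails, because $z^{2}$ occurs in $b$ and $z^{-2}$ does not. Hence $\Lambda(b)\not\subset\R$. Moreover, deleting at most three suitable points from arbitrarily large squares produces eigenvalues at a fixed distance from $\R$.

\subsection{Example 2 (absence of a threshold)}

The basic model of \cite{SWW} has the symbol
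\[
 b(z,w)=(t-\varepsilon)(z+w)+(t+\varepsilon)(z^{-1}+w^{-1})+s(z+z^{-1})(w+w^{-1}),
\]
with real $t$, $\varepsilon$ and $s\neq0$. Condition (ii) for $k=(1,\pm1)$ forces $\xi=0$, and then $k=(1,0)$ forces $\varepsilon=0$. So the conclusion of Remark~\ref{rem:many} holds for every $\varepsilon\neq0$, however small. This confirms the predicted vanishing of the threshold when the domains range over all large discs. We do not obtain the positive proportion of non-real eigenvalues reported in \cite{SWW}.

More generally, fix exponents $\pm k_{1},\dots,\pm k_{m}$ which are distinct and span $\R^{d}$, and consider the $2m$-dimensional space of real symbols supported on them. The symbols satisfying (ii) depend on at most $m+d$ parameters. If $m>d$, the limiting set is therefore non-real for almost every symbol in this space.

\subsection{Example 3 (the deltoid)}

Let $b(z,w)=z+w+(zw)^{-1}$. An automorphism of $\Z^{2}$ of order three permutes the exponents, and its transpose preserves the convex set $E_{\lambda}$. So $E_{\lambda}$ is either empty or contains $0$. If $\lambda\notin b(\T_{0})$, the vector of winding numbers on $\T_{0}$ is invariant under this automorphism and hence vanishes. Thus $\Sigma(b)=b(\T_{0})$, which is the closed region bounded by the deltoid $\{2e^{\ii t}+e^{-2\ii t}\mid t\in\R\}$. By Theorem~\ref{thm:outer}, the whole deltoid lies in $\Lambda(b)$, and at most countably many points of $\Lambda(b)$ lie outside it.

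\section*{Appendix - lattice points on a circumscribed ellipsoid}

The following lemma was needed for class (B). Its proof uses Ekedahl's sieve \cite{Ek}, see also \cite{Po}. We give the details because our cubes are far from the origin.

\begin{lem}\label{lem:lattice}
Let $Q$ be a positive definite quadratic form with integer coefficients, let $p_{0},\dots,p_{d}$ be affinely independent, and let $x_{0},\dots,x_{d}$ be the random points chosen in the proof of Proposition~\ref{prop:lower}. Let $l$ be the affine function that agrees with $Q$ at these points. Then, with probability tending to $1$ as $L\to\infty$, the equation $Q=l$ has no other solution in $\Z^{d}$.
\end{lem}

\begin{proof}
Put $m:=\lfloor L^{1/3}\rfloor$, condition on $x_{0}$, and let $u_{i}:=x_{i}-x_{0}$. The point $(u_{1},\dots,u_{d})\in\Z^{d^{2}}$ is uniform in a cube of side $m$, and its coordinates are $O(m^{3})$. A lattice point $x_{0}+u$ with $u=\sum\beta_{i}u_{i}$ solves $Q=l$ exactly when
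\begin{equation}\label{eq:beta}
 Q\Bigl(\sum_{i}\beta_{i}u_{i}\Bigr)=\sum_{i}\beta_{i}Q(u_{i}).
\end{equation}
For such points $\beta$ is bounded independently of $L$. Let $g$ be the greatest common divisor of the maximal minors of the $d\times(d+1)$ matrix with rows $(u_{i},Q(u_{i}))$. Since $(u,Q(u))$ is an integer vector, Cramer's rule gives $g\beta\in\Z^{d}$. For a fixed $\beta$ other than $0$ and the standard basis vectors, \eqref{eq:beta} is a nontrivial polynomial equation in the $u_{i}$, and holds with probability $O(1/m)$. So it suffices to show that $g$ is bounded in probability.

As polynomials, the minors have no common nonconstant factor. Indeed, $\det(u_{1},\dots,u_{d})$ is irreducible. It vanishes when $u_{2}=2u_{1}$, while the matrix then still has rank $d$ if $u_{1},u_{3},\dots,u_{d}$ are independent.

Consider any finite family in $\Z[Y_{1},\dots,Y_{N}]$, not all zero and without a common nonconstant factor, and a point uniform in a cube of side $m$ with coordinates $O(m^{3})$. We claim that
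\begin{enumerate}[(1)]
\item the family has $O(q^{N-2})$ common zeros modulo a prime $q$;
\item some prime $q>m$ divides all its values with probability $O(1/m)$.
\end{enumerate}
For $N=0$ this is clear. For $N\geq1$, write $Y=(Y',Y_{N})$. The coefficients with respect to $Y_{N}$ form a family of the same kind in $Y'$. By Gauss's lemma, the ideal generated by the original family contains a nonzero $R\in\Z[Y']$. The common zeros modulo $q$ at which all these coefficients vanish are covered by induction. At any other common zero, $q$ divides $R(Y')$, and $Y_{N}$ lies in one of $O(1)$ residue classes determined by $Y'$ and $q$. As $R$ has $O(q^{N-2})$ zeros modulo $q$, we get (1). Further, $R(Y')=0$ has probability $O(1/m)$, and a nonzero value of $R(Y')$ has $O(1)$ prime factors exceeding $m$. This gives (2).

Apply the claim to the minors. The probability that $g$ has a prime factor exceeding $q_{0}$ is
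\[
 O\Bigl(\sum_{q_{0}<q\leq m}q^{-2}+\frac1m\Bigr)=O\Bigl(\frac1{q_{0}}+\frac1m\Bigr).
\]
For a fixed prime $q\leq q_{0}$, the probability that $q^{j}$ divides $\det(u_{1},\dots,u_{d})$ has a limit as $m\to\infty$. This limit tends to $0$ as $j\to\infty$, because the singular $q$-adic matrices form a null set. Hence $g$ is bounded in probability.
\end{proof}

\end{document}
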